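\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fk}{\mathfrak k}
\newcommand{\GP}{\mathrm{GP}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Multiple recurrence in nilsystems]
{Multiple recurrence in nilsystems is governed by nilrotations of bounded step}
\author{Claude}
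\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Host, Kra, and Maass conjectured that a set of $s$-recurrence for all
minimal $s$-step nilsystems is a set of $s$-recurrence for minimal
nilsystems of every step, and they proved this for $s=1$. We prove the
conjecture for $s=2$. For arbitrary $s$, we prove that recurrence in
nilsystems of every step is controlled by nilrotations of step at most
$3s^4$. Both results hold for measurable sets and have no exceptional set
of times. We also answer Katznelson's question affirmatively for
nilsystems of an arbitrary abelian group. Finally, we construct a
minimal three-step nilsystem in which double recurrence does not lift from
the maximal two-step factor.
\end{abstract}

\maketitle

\section{Introduction}

The theorems of van der Waerden and Szemer\'edi can be read as statements
about return times. In the formulations of Furstenberg and Weiss
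\cite{FW} and of Furstenberg \cite{Fu}, they provide an integer $n\neq0$
for which
\[
B\cap T^{-n}B\cap\cdots\cap T^{-sn}B
\]
is nonempty or has positive measure. To decide whether $n$ can be found in
a given set $R\subseteq\Z$, one needs to know the shape of the set of all
such times.

Nilsystems describe this shape up to a small error. The structure theory
of Host and Kra \cite{HK05} and Ziegler \cite{Zi} identifies the relevant
factors. Bergelson, Host, and Kra \cite{BHK} showed that the measure of
the intersection is governed by an $s$-step pro-nilfactor outside a set of
times of density zero. For minimal systems, Glasner, Huang, Shao, Weiss,
and Ye \cite{GHSWY} found the topological characteristic factors, and
Glasscock, Koutsogiannis, Le, Moreira, Richter, and Robertson \cite{GKLMRR}
proved a comparison theorem whose exceptional set is not piecewise
syndetic. Ouyang, Qiu, and Ye \cite{OQY} then settled polynomial recurrence
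in residue classes. They did so by determining the connectedness of the
closure of the union of all the slices of a diagonal orbit in a
nilmanifold.

A residue class is too large to lie inside any of these exceptional sets.
A sparse set $R$ may lie entirely inside one, and then the behavior of
individual slices matters. For $s=1$, the problem is Katznelson's question
\cite{Ka}, which asks whether recurrence for rotations implies recurrence
for all minimal systems; see \cite{GKR} for its history. Huang, Shao, and
Ye \cite{HSY} posed the higher-order version, with nilrotations in place of
rotations, and Alweiss \cite{Al} answered it negatively.

For nilsystems of arbitrary step, a positive answer is expected. Host,
Kra, and Maass \cite[Theorem~4.1]{HKM} proved that Bohr recurrence implies
recurrence in every minimal nilsystem. They conjectured the analogous
statement for $s$-recurrence and verified it for affine nilsystems
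\cite[Section~5]{HKM}. For $\Z^d$-actions, Donoso, Hern\'andez, and Maass
\cite{DHM} proved the single recurrence statement for Weyl systems. As far
as we know, for general nilsystems and $s\geq2$ it was not known that the
step of the nilrotations needed can be bounded in terms of $s$.

\subsection{Recurrence statements}

A \emph{$t$-step nilsystem} is a left translation $T$ on $X=G/\Gamma$,
where $G$ is a nilpotent Lie group of class at most $t$ and $\Gamma$ is a
discrete cocompact subgroup. We write $\mu$ for the Haar measure of $X$.
A subset of $\Z$ is a \emph{Nil$_t$-Bohr$_0$ set} if it contains
$\{n:T^nx\in U\}$ for some $t$-step nilsystem, point $x$, and neighborhood
$U$ of $x$. For an open set $U$, put
\[
N_s(U):=\{n\in\Z:U\cap T^{-n}U\cap\cdots\cap T^{-sn}U\neq\emptyset\}.
\]
A set $R$ is a \emph{set of $s$-recurrence} for a minimal system if it
meets $N_s(U)$ for every nonempty open $U$. Consider two statements, in
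which the step of $X$ is unrestricted.

\begin{description}[leftmargin=2.2cm,style=multiline,itemsep=0.5em]
\item[(Top$_{s,t}$)] For every minimal nilsystem $(X,T)$ and every nonempty
open $U\subseteq X$, the set $N_s(U)$ is Nil$_t$-Bohr$_0$.
\item[(Meas$_{s,t}$)] For every minimal nilsystem $(X,T)$ and every Borel
set $B$ with $\mu(B)>0$, there is $c>0$ such that
\[
\{n\in\Z:\mu(B\cap T^{-n}B\cap\cdots\cap T^{-sn}B)>c\}
\]
is Nil$_t$-Bohr$_0$.
\end{description}

The second statement implies the first. A set is a set of $s$-recurrence
for all minimal $s$-step nilsystems if and only if it meets every
Nil$_s$-Bohr$_0$ set; see \cite[Theorem~A]{HSY} and
\cite[Theorem~5.2]{HKM}. The conjecture of Host, Kra, and Maass is
therefore (Top$_{s,s}$).

\subsection{Main results}

Our first theorem proves the conjecture for $s=2$.

\begin{maintheorem}\label{thm:A}
The statement \textup{(Meas$_{2,2}$)} holds. In particular, a set of
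$2$-recurrence for all minimal two-step nilsystems is a set of
$2$-recurrence for every minimal nilsystem.
\end{maintheorem}

The second shows that a bounded step suffices for progressions of any
given length.

\begin{maintheorem}\label{thm:B}
For every $s\geq1$, the statement \textup{(Meas$_{s,t}$)} holds with
$t=3s^4$.
\end{maintheorem}

For $s\geq3$, this falls short of the conjectured value $t=s$, which we
leave open. For single recurrence, the method applies to every abelian
group. A subset of an abelian group is a \emph{Bohr$_0$ set} if it contains
$\{g:|\chi_i(g)-1|<\delta,\ 1\leq i\leq r\}$ for some characters
$\chi_1,\ldots,\chi_r$ and some $\delta>0$.

\begin{maintheorem}\label{thm:C}
Let an abelian group act by affine transformations $T_g$ on $N/\Lambda$,
where $N$ is a connected, simply connected nilpotent Lie group and
$\Lambda$ is a lattice. For every Borel set $B$ and every $\delta>0$,
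\[
\{g:\mu(B\cap T_g^{-1}B)>\mu(B)^2-\delta\}
\]
is a Bohr$_0$ set.
\end{maintheorem}

Consequently, Katznelson's question has a positive answer for all
$\Z^d$-nilsystems; see Corollary~\ref{cor:Zd}.

\subsection{A counterexample to lifting from the two-step factor}

For $s=1$, the proof in \cite{HKM} shows that recurrence lifts to a minimal
nilsystem from its own maximal equicontinuous factor. In the language of
\cite{GKR,Ak}, nilsystems have no hidden frequencies for single
recurrence. One might expect Theorem~\ref{thm:A} to hold for the
corresponding reason, but it does not.

\begin{maintheorem}\label{thm:D}
There exist a minimal three-step nilsystem $(G/\Gamma,T)$, with $G$
connected, and a set $R\subseteq\mathbb N$ with the following properties.
The set $R$ is a set of $s$-recurrence, for every $s$, for the maximal
two-step factor $G/G_3\Gamma$, where $G_3=[G,[G,G]]$. It is not a set of
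$2$-recurrence for $(G/\Gamma,T)$.
\end{maintheorem}

Thus the exceptional times in characteristic factor theory already affect
recurrence in nilsystems. Theorems~\ref{thm:A} and~\ref{thm:B} require an
analysis of these times.

\subsection{Proof strategy and organization}

As in \cite{OQY}, we suspend the system to a nilflow and study the slices
$\{(x,T^nx,\ldots,T^{sn}x):x\in X\}$. We take their limit along an
ultrafilter containing the Nil$_t$-Bohr$_0$ sets. By a principle going back
to Mozes and Shah \cite{MS} and to Eskin, Mozes, and Shah \cite{EMS}, the
limit is a subnilmanifold. It is saturated over a factor $G/K\Gamma$ that
depends on the ultrafilter. We do not bound the step of this factor.
Instead, we show that at the relevant times the orbit of its base point
is given by generalized polynomials of bounded degree.

For $s=2$, the orbit is given by an explicit cubic expression, and the
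equations of the limit force the cubic term to tend to zero. For general
$s$, the integer parts of the horizontal coordinates lie on an irreducible
algebraic variety. Integrating the equations of the limit along this
variety gives a linear system with a Hilbert matrix. Inverting it yields an
Engel identity whose order depends only on $s$.

Section~\ref{sec:prelim} contains preliminaries, and
Section~\ref{sec:limit} constructs the limit.
Sections~\ref{sec:double}, \ref{sec:engel}, and~\ref{sec:single} prove
Theorems~\ref{thm:A}, \ref{thm:B}, and~\ref{thm:C}.
Section~\ref{sec:consequences} gives consequences, and
Section~\ref{sec:example} proves Theorem~\ref{thm:D}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Rational structures}

We use the following standard facts; see \cite[Chapter~5]{CG} and
\cite{HK18}. Let $G$ be a connected, simply connected nilpotent Lie group
with lattice $\Gamma$. The rational span of $\log\Gamma$ is a rational form
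of the Lie algebra $\fg$, and $\log\Gamma$ contains a full additive lattice
of $\fg$. A \emph{rational subgroup} means a connected subgroup $H$ with
rational Lie algebra. Then $H\Gamma/\Gamma$ is a subnilmanifold, whose Haar
measure we denote by $m_H$. If $H$ is normal, $G/H\Gamma$ is a nilmanifold.
A subalgebra that maps onto $\fg/[\fg,\fg]$ equals $\fg$.

The flow $\exp(tA)$ on $G/\Gamma$ is minimal if and only if the image of
$A$ in $\fg/[\fg,\fg]$ lies in no proper rational subspace. Translation by
$\exp A$ is minimal if and only if the coordinates of this image in a
rational basis, together with $1$, are rationally independent.

\subsection{Generalized polynomials and ultrafilters}

Let $\lfloor x\rceil$ be the integer nearest to $x$, with ties rounded
down, and put $\|x\|:=|x-\lfloor x\rceil|$. Let
$\GP_1\subseteq\GP_2\subseteq\cdots$ be the smallest real vector spaces of
functions $\Z\to\R$ such that $n\mapsto n$ belongs to $\GP_1$,
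$\GP_k\GP_l\subseteq\GP_{k+l}$, and each $\GP_k$ is closed under
$P\mapsto\lfloor P\rceil$. All these functions vanish at $0$.

\begin{theorem}[{\cite[Theorem~B]{HSY}}]\label{thm:HSY}
The Nil$_t$-Bohr$_0$ sets form the filter generated by the sets
$\{n:\|P(n)\|<\delta\}$, where $P\in\GP_t$ and $\delta>0$.
\end{theorem}

Call a nonprincipal ultrafilter $\U$ on $\Z$ \emph{$t$-trivial} if it
contains this filter. Once an ultrafilter is fixed, limits are taken along
it, and ``almost all $n$'' means all $n$ in one of its members. If $\U$ is
$t$-trivial, then $|n|\to\infty$, almost all $n$ are divisible by any given
positive integer, and $\|P(n)\|\to0$ for $P\in\GP_t$. Applying the last
fact to all real multiples of $P$ gives
\begin{equation}\label{eq:constant}
P\in\GP_t,\quad P(n)=c\text{ for almost all }n
\quad\Longrightarrow\quad c=0.
\end{equation}

\begin{lemma}\label{lem:reduction}
Let $N$ be a connected, simply connected nilpotent Lie group of class at
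most $c$, with lattice $\Lambda$. Suppose that the coordinates of
$\log h_n$ belong to $\GP_q$ and that $\U$ is $cq$-trivial. Then
$h_n\Lambda\to\Lambda$.
\end{lemma}

\begin{proof}
Choose a basis $Z_1,\ldots,Z_m$ adapted to the lower central series, with
$\exp Z_i\in\Lambda$. Let $k_1\leq\cdots\leq k_m\leq c$ be the levels of
its vectors in that series. Call a sequence in $N$ adapted if the $i$th
coordinate of its logarithm belongs to $\GP_{k_iq}$ for every $i$. By the
Baker--Campbell--Hausdorff formula, adapted sequences form a group, and
$(h_n)$ is adapted.

For $i=1,\ldots,m$ in turn, multiply on the right by
$\exp(-\lfloor P_i(n)\rceil Z_i)$, where $P_i$ is the current $i$th
coordinate. This preserves adaptedness and the coset modulo $\Lambda$. It
replaces $P_i$ by $P_i-\lfloor P_i\rceil$ and leaves the earlier
coordinates unchanged. At the end, all coordinates tend to zero.
\end{proof}

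\subsection{Limits of subnilmanifolds}

Let $(H_n)$ be a family of rational subgroups of $G$, and fix an
ultrafilter on the index set. The rational subgroups that contain $H_n$ for
almost all $n$ are closed under finite intersections. Hence there is a
smallest one, which we call the \emph{hull} of the family. The next lemma
is a nilpotent case of the theorem of Mozes and Shah \cite{MS}.

\begin{lemma}\label{lem:hull}
If $L$ is the hull of $(H_n)$, then $m_{H_n}\to m_L$ weakly.
\end{lemma}

\begin{proof}
We use the following case of \cite[Theorem~2.9]{GT}. Given a Lipschitz
function $f$ on $L\Gamma/\Gamma$ and $\delta>0$, there are a constant $C$
and a finite set $\mathcal X$ of nontrivial horizontal characters
$L\to\R/\Z$ such that, for $h\in L$ and $M\geq1$,
\[
\Bigl|\frac1M\sum_{k=1}^Mf(h^k\Gamma)-\int f\,dm_L\Bigr|>\delta
\quad\Longrightarrow\quad
\min_{\chi\in\mathcal X}\|\chi(h)\|\leq\frac CM.
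\]
Suppose that $H_n\leq L$ and $|\int f\,dm_{H_n}-\int f\,dm_L|>\delta$.
Choose $h\in H_n$ whose orbit is equidistributed in $H_n\Gamma/\Gamma$.
Letting $M\to\infty$ gives $\chi\in\mathcal X$ with $\chi(h)=0$, and then
$\chi$ vanishes on $H_n$. If this happened for almost all $n$, a single
$\chi$ would serve for almost all $n$. The identity component of its kernel
would contradict the minimality of $L$.
\end{proof}

We also use that weak convergence of joinings with fixed marginals implies
convergence on products of Borel sets. This follows by approximating each
indicator function in $L^1$ by continuous functions with values in $[0,1]$.

\section{Suspension and the limit of diagonal slices}\label{sec:limit}

\subsection{Reduction to a nilflow}

Suppose that (Meas$_{s,t}$) fails for $(X,T)$ and $B$. For every $c>0$, the
set of times at which the intersection has measure at most $c$ meets every
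Nil$_t$-Bohr$_0$ set. These sets are nested, so the measure tends to zero
along some ultrafilter containing the Nil$_t$-Bohr$_0$ sets. The only
principal ultrafilter containing them is the one at $0$, which is excluded
by $\mu(B)>0$. Thus the ultrafilter is $t$-trivial.

Let $\kappa$ be the number of components of $X$, and choose a component
$X_0$ with $\mu(B\cap X_0)>0$. Then $(X_0,T^\kappa)$ is a connected minimal
nilsystem. Its suspension with constant roof $\kappa$ is a minimal flow
$\exp(tA)$ on a nilmanifold $G/\Gamma$, with $G$ connected and simply
connected; see \cite[Section~4]{DSS} or \cite[Section~3]{OQY}. For
$n\in\kappa\Z$, the multiple intersection of $(B\cap X_0)\times[0,\kappa)$
in the flow has the same measure as that of $B\cap X_0$ in $X_0$.

It therefore suffices to prove that
\begin{equation}\label{eq:goal}
\lim_{n\to\U}\mu\Bigl(\bigcap_{j=0}^s\exp(-jnA)B\Bigr)>0
\end{equation}
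for every such flow, every Borel set $B\subseteq G/\Gamma$ of positive
measure, and every $t$-trivial $\U$. We fix these data through
Section~\ref{sec:engel}. The index $j$ always ranges over $0,\ldots,s$.

\subsection{The limiting subnilmanifold}

Put
\[
\fn:=[\fg,\fg],\quad N:=\exp\fn,\quad \Lambda:=\Gamma\cap N,\quad
V:=\fg/\fn,\quad D:=\ad A.
\]
Let $\fn=\fn_1\supseteq\fn_2\supseteq\cdots$ be the lower central series
of $\fn$, and let $v\in V$ be the image of $A$. Minimality enters through
the following observation.

\begin{lemma}\label{lem:minimal}
A rational ideal $\mathfrak a$ of $\fg$ that contains $D\fg$ contains $\fn$.
\end{lemma}

\begin{proof}
The inverse image of the center of $\fg/\mathfrak a$ is a rational
subalgebra containing $A$. It maps onto $V$ by minimality, so it is $\fg$.
\end{proof}

Choose a rational linear section $\sigma:V\to\fg$ and a full lattice
$V_\Z\subseteq V$ with $\exp\sigma(V_\Z)\subseteq\Gamma$. Let
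$\xi_n\in V_\Z$ be obtained by rounding the coordinates of $nv$ in a basis
of $V_\Z$, and put
\[
\Xi_n:=\sigma(\xi_n),\qquad E_n:=\sigma(nv-\xi_n).
\]
The coordinates of $\xi_n$ belong to $\GP_1$, and $E_n\to0$. Define
\begin{equation}\label{eq:h}
h_n(j):=\exp(-jE_n)\exp(jnA)\exp(-j\Xi_n)\in N.
\end{equation}
Write $h_n(j)=u_{n,j}\lambda_{n,j}$, where $\lambda_{n,j}\in\Lambda$ and
$u_{n,j}$ lies in a fixed compact subset of $N$. Then
\begin{equation}\label{eq:factor}
\exp(jnA)=\varepsilon_{n,j}\gamma_{n,j},\qquad
\varepsilon_{n,j}:=\exp(jE_n)u_{n,j},\qquad
\gamma_{n,j}:=\lambda_{n,j}\exp(j\Xi_n)\in\Gamma.
\end{equation}
The tuple $\varepsilon_n=(\varepsilon_{n,j})_j$ converges to
$u=(u_j)_j\in N^{s+1}$, where $u_j:=\lim u_{n,j}$.

Let $L\leq G^{s+1}$ be the hull of the rational subgroups
\[
H_n:=\{(\gamma_{n,j}g\gamma_{n,j}^{-1})_j:g\in G\}.
\]
The distribution of $(\exp(jnA)x)_j$ under $\mu$ is the translate of
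$m_{H_n}$ by $\varepsilon_n$. By Lemma~\ref{lem:hull}, it converges to the
translate $\nu$ of $m_L$ by $u$. The limit in \eqref{eq:goal} is
$\nu(B^{s+1})$.

Let $\fl$ be the Lie algebra of $L$. For almost all $n$,
\begin{equation}\label{eq:basic}
(\Ad(\gamma_{n,j})Y)_j\in\fl\qquad\text{for every }Y\in\fg.
\end{equation}
Thus $\fl$ projects onto each coordinate. By minimality of the hull, all
coordinates of an element of $\fl$ have the same image in $V$. Put
$\fl':=\fl\cap\fn^{s+1}$, which is an ideal of $\fl$.

Let $\fk_i$ be the set of $Y$ such that the tuple with $Y$ in position $i$
and zero elsewhere belongs to $\fl$. This is a rational ideal of $\fg$
contained in $\fn$. Put
\[
\fk:=\bigcap_{i=0}^s\fk_i,\qquad K:=\exp\fk,
\]
so that $K^{s+1}\leq L$.

\begin{proposition}\label{prop:criterion}
If $h_n(j)K\Lambda\to K\Lambda$ in $N/K\Lambda$ for every $j$, then
\eqref{eq:goal} holds.
\end{proposition}

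\begin{proof}
The hypothesis says that $u_j\in K\Lambda$. Since $K^{s+1}\leq L$, the
support of $\nu$ contains the identity coset. The measure $\nu$ is
invariant under the diagonal flow, so by minimality its support contains
the whole diagonal.

This support is a closed orbit of $L^u:=uLu^{-1}$, and $\nu$ is its Haar
measure. If $\nu(B^{s+1})=0$, then for every $x\in G/\Gamma$ we have
$(g_jx)_j\notin B^{s+1}$ for Haar almost every $(g_j)_j\in L^u$. By
Fubini's theorem, $\mu(\bigcap_jg_j^{-1}B)=0$ for almost every
$(g_j)_j\in L^u$. This is impossible, because that measure is continuous in
$(g_j)_j$ and equals $\mu(B)$ at the identity.
\end{proof}

\subsection{Pairs of coordinates}

\begin{lemma}\label{lem:pairs}
For $i\neq i'$ and $Z\in\fn$, some element of $\fl'$ has $Z$ in position
$i$ and zero in position $i'$. Consequently, $\fn_s\subseteq\fk$.
\end{lemma}

\begin{proof}
The set $\mathfrak a:=\{Y_i:(Y_j)_j\in\fl,\ Y_{i'}=0\}$ is a rational ideal
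of $\fg$. By \eqref{eq:basic}, the automorphisms
$\Ad(\gamma_{n,i}\gamma_{n,i'}^{-1})$ induce the same map on
$\fg/\mathfrak a$ for almost all $n$. By \eqref{eq:factor}, the operators
$e^{(i-i')nD}$ on $\fg/\mathfrak a$ are then bounded on an infinite set of
$n$. They depend polynomially on $n$, so $D\fg\subseteq\mathfrak a$.
Lemma~\ref{lem:minimal} gives $\fn\subseteq\mathfrak a$. An element of
$\fl$ with a zero coordinate lies in $\fl'$, which proves the first
assertion.

The second is a standard commutator argument. Given $i$ and
$Z_1,\ldots,Z_s\in\fn$, list the other positions as $i_1,\ldots,i_s$. For
each $r$, choose an element of $\fl'$ with $Z_r$ in position $i$ and zero
in position $i_r$. The iterated bracket of these elements is supported in
position $i$, where it equals the iterated bracket of the $Z_r$.
\end{proof}

\section{Double recurrence}\label{sec:double}

In this section, $s=2$ and $\U$ is $2$-trivial. Since $\fk^3\subseteq\fl$,
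we can compute in $\fg/\fk$, and we do so without changing notation. Then
$\fn$ is abelian by Lemma~\ref{lem:pairs}. The space $V$ acts on $\fn$ by
commuting nilpotent operators, written $\xi Z:=[\sigma(\xi),Z]$.

\subsection{The equations of the limit}

\begin{lemma}\label{lem:double-structure}
Modulo $\fk$, the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $D^2=0$ on $\fg$.
\item There is a linear map $\tau:V\to\fn$ such that
$Y_0-2Y_1+Y_2=\tau(Y_0+\fn)$ for all $(Y_0,Y_1,Y_2)\in\fl$.
\item $\xi_n^2=0$ on $\fn$ for almost all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $D^{k+1}=0$. For $0\leq r\leq k$ and $Y\in\fg$, equations
\eqref{eq:factor} and \eqref{eq:basic} give
$(n^{-r}e^{jnD}D^{k-r}Y)_j\in\Ad(\varepsilon_n)\fl$. Taking the limit, we
obtain
\begin{equation}\label{eq:leading}
(j^rD^kY)_j\in\Ad(u)\fl\qquad(0\leq r\leq k).
\end{equation}
If $k\geq2$, the vectors $(j^r)_j$ span $\R^3$. Hence $D^kY$ lies in every
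$\fk_i$, so $D^k=0$. Descending induction on $k$ proves (i).

Now take $k=1$ in \eqref{eq:leading}. The element $u\in N^3$ acts trivially
on $\fn^3$. Hence the rational ideal
\[
\{Z\in\fn:(Z,Z,Z)\in\fl'\text{ and }(0,Z,2Z)\in\fl'\}
\]
contains $D\fg$, and it equals $\fn$ by Lemma~\ref{lem:minimal}. Thus
$\fl'$ contains the kernel of the second difference map $\fn^3\to\fn$. The
second difference of an element of $\fl'$ therefore lies in every $\fk_i$,
so it vanishes. Since $\fl/\fl'\cong V$, this proves (ii).

For $Z\in\fn$, we have $\Ad(\gamma_{n,j})Z=e^{j\xi_n}Z$. By (ii) and
\eqref{eq:basic}, $(e^{\xi_n}-1)^2Z=0$. The operator $e^{\xi_n}-1$ is
$\xi_n$ times an invertible operator commuting with $\xi_n$, which gives
(iii).
\end{proof}

\subsection{Elimination of the cubic term}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Put $a:=A-\sigma(v)\in\fn$ and $y_n:=[nA,E_n]\in\fn$. By
Lemma~\ref{lem:double-structure}(i), $vy_n=0$. Since $E_n$ acts on $\fn$
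as $nv-\xi_n$, part (iii) of the lemma gives, for almost all $n$,
\begin{equation}\label{eq:Ey}
[E_n,y_n]=-\xi_ny_n,\qquad [E_n,[E_n,y_n]]=0.
\end{equation}

Extend \eqref{eq:h} to a real parameter $x$, and put
$w_n(x):=\log h_n(x)\in\fn$. Take right logarithmic derivatives in
\[
\exp(w_n(x))\exp(x\Xi_n)=\exp(-xE_n)\exp(xnA).
\]
This gives
$w_n'+\Xi_n-\xi_nw_n=-E_n+e^{-x\ad E_n}(nA)$. Using \eqref{eq:Ey} and
$nA-E_n-\Xi_n=na$, we get
\[
w_n'(x)=\xi_nw_n(x)+na+xy_n+\tfrac12x^2\xi_ny_n,\qquad w_n(0)=0.
\]
Since $\xi_n^2=0$, the solution is
\begin{equation}\label{eq:w}
w_n(x)=x\,na+\tfrac12x^2(n\xi_na+y_n)+\tfrac13x^3\xi_ny_n.
\end{equation}
The coordinates of the first two terms belong to $\GP_2$.

To handle the last term, apply \eqref{eq:basic} with $Y=E_n$. By
\eqref{eq:factor} and \eqref{eq:Ey},
\[
\begin{aligned}
\Ad(\gamma_{n,j})E_n
&=\Ad(u_{n,j}^{-1})\,e^{-j\ad E_n}(E_n+jy_n)\\
&=E_n+jy_n+j^2\xi_ny_n-[\log u_{n,j},E_n].
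\end{aligned}
\]
The final bracket tends to zero. Taking second differences and using
Lemma~\ref{lem:double-structure}(ii), we find
\[
2\xi_ny_n=\tau(nv-\xi_n)+o(1)\longrightarrow0.
\]
Thus, modulo $\fk$, each coordinate of $w_n(j)$ is the sum of an element of
$\GP_2$ and a quantity tending to zero. It follows that
$h_n(j)K\Lambda\to K\Lambda$ in the torus $N/K\Lambda$.
Proposition~\ref{prop:criterion} completes the proof.
\end{proof}

\section{An Engel identity of bounded order}\label{sec:engel}

We return to the notation of Section~\ref{sec:limit}, with $s$ arbitrary.
Assume that $\U$ is $3s^4$-trivial.

\subsection{Integration along the Zariski closure}

\begin{lemma}\label{lem:hilbert}
Let $V'$ and $W'$ be finite-dimensional complex vector spaces, and let $V'$
act linearly on $W'$ by commuting nilpotent operators. Let
$\mathcal V\subseteq V'$ be an irreducible algebraic variety, and let
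$m_0,\ldots,m_s$ be linear functionals on $W'$ such that
\[
\sum_{j=0}^sm_j\circ e^{j\xi}=0\qquad(\xi\in\mathcal V).
\]
Then $m_j\circ(\xi-\zeta)^{2s+1}=0$ for all $j$ and all
$\xi,\zeta\in\mathcal V$.
\end{lemma}

\begin{proof}
Fix $\zeta\in\mathcal V$, and put
\[
z=z(\xi):=e^{\xi-\zeta}-1,\qquad
b_k:=\sum_{j=k}^s\binom jk m_j\circ e^{j\zeta}.
\]
The hypothesis becomes $\sum_{k=0}^sb_kz^k=0$ on $\mathcal V$. For
$0\leq r\leq s$, consider the polynomial map
\[
F_r(\xi):=\sum_{k=0}^s\frac{b_kz^{k+r+1}}{k+r+1}.
\]
All the operators involved commute, so
$dF_r=(\sum_kb_kz^k)z^r\,dz$. This vanishes at every point of $\mathcal V$.
The smooth locus of $\mathcal V$ is connected and dense, so $F_r$ is
constant on $\mathcal V$. Its value there is $F_r(\zeta)=0$.

Composing $F_r$ with $z^{s-r}$ gives, on $\mathcal V$,
\[
\sum_{k=0}^s\frac{1}{k+r+1}\,b_kz^{k+s+1}=0\qquad(0\leq r\leq s).
\]
The Hilbert matrix is invertible, so $b_kz^{k+s+1}=0$ for every $k$. In
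particular, $b_kz^{2s+1}=0$. Inverting the triangular system that defines
the $b_k$ gives $m_je^{j\zeta}z^{2s+1}=0$. The lemma follows, because
$e^{j\zeta}$ is invertible and $z$ is $\xi-\zeta$ times an invertible
operator in the same commutative algebra.
\end{proof}

The space $V$ acts on $W:=\fn/\fn_2$ by commuting nilpotent operators. Let
$\overline{\fl'}$ be the image of $\fl'$ in $W^{s+1}$, and let $W_0$ be the
largest subspace of $W$ with $W_0^{s+1}\subseteq\overline{\fl'}$.
Equivalently, $W_0$ is the common kernel of the components of all tuples
$(m_j)_j$ that annihilate $\overline{\fl'}$. Since $\fl'$ is an ideal of
$\fl$, the space $\overline{\fl'}$ is invariant under the diagonal action
of $V$. Hence $W_0$ is $V$-invariant.

\begin{lemma}\label{lem:engel}
For almost all $n$, every product of $6s+1$ elements of
$V_n:=\R v+\R\xi_n$ acts as zero on $W/W_0$.
\end{lemma}

\begin{proof}
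By the Noetherian property, there is a smallest Zariski closed set
$\mathcal V\subseteq V\otimes\mathbb C$ containing $\xi_n$ for almost all
$n$. It is irreducible because $\U$ is an ultrafilter. Fix
$\zeta\in\mathcal V$.

The automorphism $\Ad(\gamma_{n,j})$ acts on $W$ as $e^{j\xi_n}$. If
$(m_j)_j$ annihilates $\overline{\fl'}$, then \eqref{eq:basic} gives
$\sum_jm_je^{j\xi_n}=0$ for almost all $n$. This is a polynomial equation
in $\xi_n$, so it holds on $\mathcal V$. By Lemma~\ref{lem:hilbert},
\[
(\xi_n-\zeta)^{2s+1}=0\quad\text{on }(W/W_0)\otimes\mathbb C
\]
for almost all $n$. Dividing by $n^{2s+1}$ and taking the limit gives
$v^{2s+1}=0$ on this space.

The real and imaginary parts of the matrix entries of
$(\xi_n-\zeta)^{2s+1}-(-\zeta)^{2s+1}$ belong to $\GP_{2s+1}$ and are
constant for almost all $n$. Since $2s+1\leq3s^4$, equation
\eqref{eq:constant} gives $\zeta^{2s+1}=0$. Thus $v$, $\zeta$, and
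$\xi_n-\zeta$ are commuting operators whose $(2s+1)$st powers vanish. Every
product of $6s+1$ elements of their span is therefore zero.
\end{proof}

\subsection{Passage through the lower central series}

\begin{lemma}\label{lem:class}
Let $\mathfrak b_n$ be the inverse image of $V_n$ in $\fg$. For almost all
$n$, the Lie algebra $\mathfrak b_n/\fk$ has nilpotency class at most
$3s^3$.
\end{lemma}

\begin{proof}
For $1\leq k\leq s$, put $\mathfrak m_k:=\fl'+(\fn_k)^{s+1}$. These spaces
are invariant under $\ad\fl$. We have $\mathfrak m_1=\fn^{s+1}$ and, by
Lemma~\ref{lem:pairs}, $\mathfrak m_s=\fl'$. For $k<s$, iterated brackets
in each coordinate define a surjection
\[
(W^{\otimes k})^{s+1}\longrightarrow\mathfrak m_k/\mathfrak m_{k+1}.
\]
It is equivariant for $\fl$, which acts on the left side through $V$ by the
Leibniz rule.

Consider a pure tensor in position $i$ having one factor in $W_0$.
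Represent that factor by an element of $\fl'$ whose image in $W^{s+1}$ is
supported in position $i$. By Lemma~\ref{lem:pairs}, each of the other
factors is represented by the $i$th coordinate of an element of $\fl'$. The
bracket of these $k$ elements lies in $\fl'$ and represents the tensor
modulo $(\fn_{k+1})^{s+1}$. Hence the tensor maps to zero.

It follows that $\mathfrak m_k/\mathfrak m_{k+1}$ is a quotient of
$((W/W_0)^{\otimes k})^{s+1}$. By Lemma~\ref{lem:engel} and the Leibniz
rule, every product of $6sk+1$ elements of $V_n$ annihilates it. Moreover,
\[
\sum_{k=1}^{s-1}(6sk+1)=3s^2(s-1)+s-1\leq3s^3-1.
\]
Thus any product of $3s^3-1$ operators $\ad\mathbf Y$, where
$\mathbf Y\in\fl$ has image in $V_n$, maps $\fn^{s+1}$ into $\fl'$.

Apply such a product to a tuple supported in position $i$. The result is
again supported in position $i$, so its entry lies in $\fk_i$. Every
element of $\mathfrak b_n$ is the $i$th coordinate of one of these
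$\mathbf Y$. Hence $(\ad\mathfrak b_n)^{3s^3-1}\fn\subseteq\fk_i$ for every
$i$. Since $[\mathfrak b_n,\mathfrak b_n]\subseteq\fn$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The vectors $E_n$, $nA$, and $\Xi_n$ lie in $\mathfrak b_n$ and depend
linearly on $(n,\xi_n)$. Apply the Baker--Campbell--Hausdorff formula to
\eqref{eq:h}, and discard all brackets of length greater than $3s^3$. The
result is a polynomial in $(n,\xi_n)$ with values in $\fn$, of degree at
most $3s^3$ and without constant term. Its coordinates belong to
$\GP_{3s^3}$. By Lemma~\ref{lem:class}, it equals $\log h_n(j)$ modulo
$\fk$ for almost all $n$.

The group $N/K$ has class less than $s$ by Lemma~\ref{lem:pairs}.
Lemma~\ref{lem:reduction} therefore gives $h_n(j)K\Lambda\to K\Lambda$, and
Proposition~\ref{prop:criterion} applies.
\end{proof}

\section{Single recurrence for abelian groups}\label{sec:single}

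\begin{proof}[Proof of Theorem~\ref{thm:C}]
Fix an ultrafilter on the acting group that contains every Bohr$_0$ set. It
suffices to prove that $\lim_g\mu(B\cap T_g^{-1}B)\geq\mu(B)^2$.

Write $T_g(x\Lambda)=\varepsilon_g\varphi_g(x)\Lambda$, where $\varphi_g$
is an automorphism of $N$ with $\varphi_g(\Lambda)=\Lambda$. After
composing $\varphi_g$ with conjugation by an element of $\Lambda$, we may
keep $\varepsilon_g$ in a fixed compact set. Put
$\varepsilon:=\lim_g\varepsilon_g$.

Let $L\leq N\times N$ be the hull of the graphs of the $\varphi_g$. It
projects onto both factors, so $K:=\{k:(1,k)\in L\}$ is a rational normal
subgroup of $N$. Modulo $\{1\}\times K$, the group $L$ is the graph of a
surjective homomorphism $\varphi:N\to N/K$. For almost all $g$, the map
$\varphi_g$ induces $\varphi$.

By Lemma~\ref{lem:hull}, the distributions of $(x,T_gx)$ converge to the
translate $\nu$ of $m_L$ by $(1,\varepsilon)$. The conditional measure of
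$\nu$ over $x\Lambda$ is the Haar measure of the $K$-orbit
$\varepsilon\varphi(x)\Lambda$, and every $K$-orbit occurs in this way. The
action is abelian, so $\nu$ and its support are invariant under each
$T_h\times T_h$. Hence $T_h$ permutes the $K$-orbits and induces an affine
transformation $\overline T_h$ of $Y:=N/K\Lambda$.

The affine group of $Y$ is locally compact. Indeed, it is a quotient, by
the kernel of the action, of the semidirect product of $N/K$ with the
discrete group of automorphisms preserving the lattice. In this group,
$\overline T_g$ converges to the map
$S:xK\Lambda\mapsto\varepsilon\varphi(x)\Lambda$. Thus $S$ lies in the
closure $\mathcal G$ of the set of all $\overline T_h$, which is a locally
compact abelian group.

If $\chi$ is a continuous character of $\mathcal G$, then
$g\mapsto\chi(\overline T_g)$ is a character of the acting group. Therefore
$\chi(S)=\lim_g\chi(\overline T_g)=1$. Characters separate the points of
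$\mathcal G$, so $S$ is the identity. Hence $\nu$ is the relatively
independent self-joining over $Y$, and
\[
\lim_g\mu(B\cap T_g^{-1}B)=\nu(B\times B)
=\|\mathbb E(\mathbf 1_B\mid Y)\|_2^2\geq\mu(B)^2.\qedhere
\]
\end{proof}

\section{Recurrence and combinatorial consequences}\label{sec:consequences}

\begin{corollary}\label{cor:Zd}
Let an abelian group act by translations $T_g$ on a nilmanifold, and let
$R$ meet every Bohr$_0$ set. For every Borel set $B$ of positive measure,
there is $g\in R$ with $\mu(B\cap T_g^{-1}B)>0$.
\end{corollary}

\begin{proof}
Choose a component in which $B$ has positive measure. Its stabilizer has
finite index. The component has the form $N/\Lambda$, where $N$ is the
universal cover of the identity component of the presenting group, and the
stabilizer acts on it by affine transformations. A Bohr$_0$ subset of a
subgroup of finite index is Bohr$_0$ in the whole group, because characters
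extend. Apply Theorem~\ref{thm:C}.
\end{proof}

Put $t(2):=2$ and $t(s):=3s^4$ for $s\geq3$.

\begin{corollary}
Let $s\geq2$, and let $(X,T)$ be a minimal system that is an almost
one-to-one extension of an inverse limit of nilsystems of arbitrary steps.
Then $N_s(U)$ is Nil$_{t(s)}$-Bohr$_0$ for every nonempty open
$U\subseteq X$.
\end{corollary}

\begin{proof}
The set $U$ contains a fiber of the extension consisting of one point.
Hence it contains the full inverse image of a nonempty open subset of the
inverse limit, and therefore that of a nonempty open subset of one of the
nilsystems. Apply Theorem~\ref{thm:A} or Theorem~\ref{thm:B} to that
subset.
\end{proof}

The next corollary says that progressions in a set defined by generalized
polynomials of any degree are guaranteed by conditions of bounded degree on
the common difference. For three-term progressions, quadratic conditions
suffice.

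\begin{corollary}
Let $s\geq2$, $k\geq1$, $\delta>0$, and $P_1,\ldots,P_r\in\GP_k$. There are
$Q_1,\ldots,Q_l\in\GP_{t(s)}$ and $\delta'>0$ such that, for every $n$ with
$\max_i\|Q_i(n)\|<\delta'$, some $m\in\Z$ satisfies
\[
\|P_i(m+jn)\|<\delta\qquad(1\leq i\leq r,\ 0\leq j\leq s).
\]
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:HSY}, the set $\{m:\max_i\|P_i(m)\|<\delta\}$ contains
$\{m:T^mx\in U\}$ for a nilsystem and an open neighborhood $U$ of $x$.
Passing to the orbit closure of $x$, we may assume that the nilsystem is
minimal. If $n\in N_s(U)$, the orbit of $x$ enters $\bigcap_jT^{-jn}U$,
which provides $m$. The set $N_s(U)$ is Nil$_{t(s)}$-Bohr$_0$, so a second
application of Theorem~\ref{thm:HSY} provides the $Q_i$.
\end{proof}

\section{A counterexample to lifting from the two-step factor}
\label{sec:example}

\subsection{Construction of the nilsystem}

We use a linear relation among the quadrics that vanish on the twisted
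cubic. Let $V:=\R^4$. Let $q(x,x';y)$ be the trilinear form, symmetric in
$x$ and $x'$, such that
\[
q(x,x;y)=\det\begin{pmatrix}x_0&x_1&x_2\\x_1&x_2&x_3\\y_0&y_1&y_2\end{pmatrix}.
\]
It is nonzero and satisfies $q(x,x;x)=0$. Polarizing gives
$q(x,x;y)+2q(x,y;x)=0$.

On $\fg:=V\oplus\bigwedge^2V\oplus\R C$, define
\[
[x,y]:=x\wedge y,\qquad
[x,y\wedge z]:=\bigl(q(x,y;z)-q(x,z;y)\bigr)C\qquad(x,y,z\in V).
\]
Declare $C$ central and $\fn:=\bigwedge^2V\oplus\R C$ abelian. The Jacobi
identity follows from the symmetry of $q$ in its first two variables. Since
\[
[x,[x,y]]=\tfrac32q(x,x;y)C,
\]
the algebra $\fg$ has class three, with $[\fg,\fg]=\fn$ and
$[\fg,\fn]=\R C$. The determinant vanishes whenever $x$ lies in the cone
\[
\mathcal C:=\{c(1,\alpha,\alpha^2,\alpha^3):c,\alpha\in\R\}.
\]
Consequently,
\begin{equation}\label{eq:square}
(\ad\Xi)^2=0\qquad(\Xi\in\mathcal C+\fn).
\end{equation}

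The structure constants are rational. Let $\Gamma$ be a lattice in
$G:=\exp\fg$ inducing this rational structure. Let
$\fg_\Z\subseteq\log\Gamma$ be a nonzero integer multiple of the standard
lattice of $\fg$.

Write $v=c(1,\alpha,\alpha^2,\alpha^3)$. For each $k$, consider the pairs
$(c,\alpha)$ for which there are $n\geq k$ and
$\xi\in\mathcal C\cap\fg_\Z$ with $|nv-\xi|<n^{-3}$. They form an open set
containing $\mathbb Q^2$. By Baire's theorem, we can choose algebraically
independent $c$ and $\alpha$ that belong to all these sets. We obtain
integers $n_k\to\infty$ and vectors $\xi_k\in\mathcal C\cap\fg_\Z$ with
\begin{equation}\label{eq:liouville}
\rho_k:=n_kv-\xi_k=O(n_k^{-3}).
\end{equation}

Choose $Z\in\fg_\Z\cap\bigwedge^2V$ with $[V,Z]\neq0$. The vector $v$ lies
in no proper rational subspace of $V$, so $[v,Z]=\kappa C$ with
$\kappa\neq0$. For every $\beta\in\R$, translation by $\exp(v+\beta Z)$ is
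minimal on $G/\Gamma$. It remains to choose $\beta$.

\subsection{The quadratic obstruction}

Because $\fn$ is abelian,
\[
\fl:=\{(Y,\ Y+Y',\ Y+2Y'):Y\in\fg,\ Y'\in\fn\}
\]
is a rational subalgebra of $\fg^3$. Let $\mathcal L$ be the corresponding
subnilmanifold of $(G/\Gamma)^3$. It contains the diagonal.

For $\theta\in\R$, the element $z_\theta:=(\exp(j^2\theta C))_{j=0,1,2}$ is
central in $G^3$. Hence $z_\theta\mathcal L$ is either equal to
$\mathcal L$ or disjoint from it. Equality cannot hold for all $\theta$,
since $(0,C,4C)\notin\fl$. Fix $\theta$ with
$z_\theta\mathcal L\cap\mathcal L=\emptyset$.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
For each $k$, the numbers $\beta$ with
$n_k\beta\in\Z+2\theta/(\kappa n_k)$ are $1/n_k$-dense in $\R$. By Baire's
theorem, we may choose $\beta$ and pass to a subsequence so that
\[
n_k\beta=b_k+\eta_k,\qquad b_k\in\Z,\qquad \kappa n_k\eta_k\to2\theta.
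\]
Put $A:=v+\beta Z$, and let $T$ be translation by $\exp A$. With
$\Xi_k:=\xi_k+b_kZ\in\fg_\Z$, we have
\[
n_kA=\Xi_k+\eta_kZ+\rho_k,\qquad |\Xi_k|=O(n_k).
\]
Define $\varepsilon_{k,j}:=\exp(jn_kA)\exp(-j\Xi_k)$. Brackets of length
three involving $Z$ vanish. By \eqref{eq:liouville}, every bracket
involving $\rho_k$ is $O(1/n_k)$. The Baker--Campbell--Hausdorff formula
therefore gives, for each fixed $j\in\Z$,
\begin{equation}\label{eq:example-limit}
\log\varepsilon_{k,j}
=j\eta_kZ+\tfrac12j^2\eta_k[\xi_k,Z]+O(1/n_k)
\longrightarrow j^2\theta C.
\end{equation}

In the factor $G/G_3\Gamma$, the identity coset $x_0$ thus satisfies
$T^{jn_k}x_0\to x_0$ for every $j$. The same holds at every point of the
dense orbit of $x_0$. Hence every tail of $(n_k)$ is a set of
$s$-recurrence for this factor, for every $s$.

In $G/\Gamma$, equation \eqref{eq:square} gives, for every $Y\in\fg$,
\[
T^{jn_k}(\exp(Y)\Gamma)
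=\varepsilon_{k,j}\exp\bigl(Y+j[\Xi_k,Y]\bigr)\Gamma.
\]
Thus all triples $(x,T^{n_k}x,T^{2n_k}x)$ lie in
$(\varepsilon_{k,0},\varepsilon_{k,1},\varepsilon_{k,2})\mathcal L$. By
\eqref{eq:example-limit}, these compact sets converge to
$z_\theta\mathcal L$, which is disjoint from the diagonal. There are
therefore a nonempty open set $U$ and an index $k_0$ such that
$n_k\notin N_2(U)$ for all $k\geq k_0$. The set $R:=\{n_k:k\geq k_0\}$ has
the required properties.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ak} S.~Akhmedli, \emph{Hidden frequencies in topological dynamical
systems}, arXiv:2611.12722.

\bibitem{Al} R.~Alweiss, \emph{New obstacles to multiple recurrence},
arXiv:2511.21680.

\bibitem{BHK} V.~Bergelson, B.~Host, and B.~Kra, \emph{Multiple recurrence
and nilsequences}, Invent. Math. \textbf{160} (2005), 261--303.

\bibitem{CG} L.~Corwin and F.~P.~Greenleaf, \emph{Representations of
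nilpotent Lie groups and their applications, Part I}, Cambridge University
Press, 1990.

\bibitem{DSS} S.~G.~Dani, R.~Shah, and P.~Sharma, \emph{Affine almost
automorphic actions on compact nilmanifolds}, Ergodic Theory Dynam. Systems
\textbf{35} (2015), 1783--1794.

\bibitem{DHM} S.~Donoso, F.~Hern\'andez, and A.~Maass, \emph{On recurrence
for $\Z^d$-Weyl systems}, arXiv:2402.16838.

\bibitem{EMS} A.~Eskin, S.~Mozes, and N.~Shah, \emph{Unipotent flows and
counting lattice points on homogeneous varieties}, Ann. of Math.
\textbf{143} (1996), 253--299.

\bibitem{Fu} H.~Furstenberg, \emph{Ergodic behavior of diagonal measures
and a theorem of Szemer\'edi on arithmetic progressions}, J. Analyse Math.
\textbf{31} (1977), 204--256.

\bibitem{FW} H.~Furstenberg and B.~Weiss, \emph{Topological dynamics and
combinatorial number theory}, J. Analyse Math. \textbf{34} (1978), 61--85.

\bibitem{GHSWY} E.~Glasner, W.~Huang, S.~Shao, B.~Weiss, and X.~Ye,
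\emph{Topological characteristic factors and nilsystems}, J. Eur. Math.
Soc. \textbf{27} (2025), 279--331.

\bibitem{GKLMRR} D.~Glasscock, A.~Koutsogiannis, A.~N.~Le, J.~Moreira,
F.~K.~Richter, and D.~Robertson, \emph{A structure theorem for polynomial
return-time sets in minimal systems}, arXiv:2511.02080.

\bibitem{GKR} D.~Glasscock, A.~Koutsogiannis, and F.~K.~Richter, \emph{On
Katznelson's Question for skew-product systems}, Bull. Amer. Math. Soc.
\textbf{59} (2022), 569--606.

\bibitem{GT} B.~Green and T.~Tao, \emph{The quantitative behaviour of
polynomial orbits on nilmanifolds}, Ann. of Math. \textbf{175} (2012),
465--540.

\bibitem{HK05} B.~Host and B.~Kra, \emph{Nonconventional ergodic averages
and nilmanifolds}, Ann. of Math. \textbf{161} (2005), 397--488.

\bibitem{HK18} B.~Host and B.~Kra, \emph{Nilpotent structures in ergodic
theory}, American Mathematical Society, 2018.

\bibitem{HKM} B.~Host, B.~Kra, and A.~Maass, \emph{Variations on
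topological recurrence}, Monatsh. Math. \textbf{179} (2016), 57--89.

\bibitem{HSY} W.~Huang, S.~Shao, and X.~Ye, \emph{Nil Bohr-sets and almost
automorphy of higher order}, Mem. Amer. Math. Soc. \textbf{241} (2016),
no.~1143.

\bibitem{Ka} Y.~Katznelson, \emph{Chromatic numbers of Cayley graphs on
$\Z$ and recurrence}, Combinatorica \textbf{21} (2001), 211--219.

\bibitem{MS} S.~Mozes and N.~Shah, \emph{On the space of ergodic invariant
measures of unipotent flows}, Ergodic Theory Dynam. Systems \textbf{15}
(1995), 149--159.

\bibitem{OQY} K.~Ouyang, J.~Qiu, and X.~Ye, \emph{Connectedness of
polynomial diagonal orbit closures for minimal nilrotations and
applications}, arXiv:2608.22508.

\bibitem{Zi} T.~Ziegler, \emph{Universal characteristic factors and
Furstenberg averages}, J. Amer. Math. Soc. \textbf{20} (2007), 53--97.

\end{thebibliography}

\end{document}
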